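\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin = 1.3in]{geometry}

\allowdisplaybreaks

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\haus}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title{From capillary density to Weiss energy: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chodosh, Edelen and Li proved that the renormalized area ratios of minimizing capillary hypersurfaces tend to the Weiss energy as the contact angle goes to zero. We give a short, elementary proof, in which the boundary term of the Weiss energy appears as the volume of a thin shell. We also give a direct proof of their angle-independent curvature estimate near the contact line, which treats all angles at once and requires only stationarity.
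\end{abstract}

\maketitle

\section{Introduction}

Capillary surfaces with small contact angle are modeled by the one-phase Bernoulli problem. Chodosh, Edelen and Li made this precise for minimizers in \cite{ChEdLi}, and showed in \cite{ChEdLi2} that the monotone quantity of the first problem converges to that of the second. In this note we derive the latter result from one change of variables and one energy comparison.

Let $\R^{n+1}_+ = \{x_1 > 0\}$, and regard $\R^n$ as the wall $\del\R^{n+1}_+$. For $\theta \in (0,\pi)$, the capillary energy of a domain $\Omega \subset \R^{n+1}_+$ is
\[
\cA^\theta(\Omega) = \haus^n(\del^*\Omega \cap \R^{n+1}_+) - \cos\theta\, \haus^n(\del^*\Omega \cap \R^n).
\]
We call $\Omega$ a minimizer in a ball if no change compactly contained in that ball lowers the energy. We call $\Omega$ smooth there if the closure $M$ of $\del\Omega \cap \R^{n+1}_+$ is a smooth embedded hypersurface with boundary $\del M = M \cap \R^n$, having $\Omega$ on one side. The signed varifold $V = [M] - \cos\theta[\del\Omega \cap \R^n]$ has area ratios
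\[
\Theta_V(x,r) = \frac{\haus^n(M \cap B_r(x)) - \cos\theta\,\haus^n(\del\Omega \cap B_r^n(x))}{\omega_n r^n}, \qquad x \in \R^n,
\]
where $B^n_r(x) = B_r(x) \cap \R^n$ and $\omega_n = \haus^n(B_1^n)$. Their counterpart in the Bernoulli problem is the energy introduced by Weiss \cite{Weiss},
\[
W_v(x,r) = \frac{1}{r^n}\int_{B_r^n(x)} \big(|Dv|^2 + 1_{\{v>0\}}\big)\,dy - \frac{1}{r^{n+1}}\int_{\del B_r^n(x)} v^2\,d\sigma .
\]

The setting of \cite{ChEdLi2}, which comes from \cite[\S 4]{ChEdLi}, is the following. One is given angles $\theta_i \to 0_+$ and smooth minimizers $\Omega_i$ of $\cA^{\theta_i}$, with surfaces $M_i$, varifolds $V_i$, and $0 \in \del M_i$. In the unit ball the $\Omega_i$ are subgraphs of functions $u_i : B_1^n \to [0,\infty)$,
\begin{equation}\label{eqn:graph}
\Omega_i \cap B_1 = \{(a,y) \in B_1 : 0 < a < u_i(y)\}, \quad u_i(0) = 0, \quad \Lip(u_i) \leq c\,\theta_i,
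\end{equation}
and the renormalized heights have a limit:
\begin{equation}\label{eqn:limit}
v_i := \theta_i^{-1}u_i \to v \quad \text{locally uniformly and in } W^{1,2}_{loc}(B_1^n).
\end{equation}
The main theorem of \cite{ChEdLi2} then reads as follows.

\begin{theorem}[the limit of the area ratios {\cite[Theorem 1.1]{ChEdLi2}}]\label{thm:conv}
In this setting, let $x_i \in \R^n$ tend to $x \in B_1^n$, and let $r_i \to r \in (0, 1-|x|)$. Then
\[
\theta_i^{-2}\,\Theta_{V_i}(x_i,r_i) \to \frac{1}{2\omega_n}W_v(x,r).
\]
\end{theorem}

The proof in \cite{ChEdLi2}, the only earlier one we know of, smooths both quantities with a cutoff and proves convergence of the smoothed versions. The cutoff is then removed through two pairs of comparison inequalities and a second limit, using the Weiss monotonicity formula and the continuity of $W_v$ in $r$.

We keep the Taylor expansion of the area element from \cite{ChEdLi,ChEdLi2}, but work with the ball itself. A graph of height $O(\theta)$ leaves $B_r(x)$ just before it leaves the cylinder over $B_r^n(x)$. The lost piece lies over a shell of thickness about $u^2/2r$, and the volume of this shell is the boundary term of $W_v$. No smoothing and no monotonicity formula is needed. We also do not use that $v$ minimizes the Alt--Caffarelli functional, or that the free boundaries converge in the Hausdorff distance.

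\vspace{3mm}

The chief use of Theorem \ref{thm:conv} in \cite{ChEdLi2} is a curvature estimate in the style of White \cite{White}, with constants independent of $\theta$. This too can be proved directly. Say that a smooth domain is stationary for $\cA^\theta$ if $M$ is minimal and the unit normal $\nu$ pointing out of $\Omega$ satisfies $\nu\cdot e_1 = \cos\theta$ along $\del M$. Smooth minimizers are stationary.

\begin{theorem}[curvature bound for stationary domains]\label{thm:est}
There is an $\eps(n) \in (0,1)$ with the following property. Let $\theta \in (0,\pi)$, let $\Omega$ be smooth and stationary for $\cA^\theta$ in $B_1$, and suppose that
\begin{equation}\label{eqn:hyp}
\Theta_V(z,r) \leq \frac{1-\cos\theta}{2} + \eps\sin^2\theta
\end{equation}
whenever $z \in \del M$ and $B_r(z) \subset\subset B_1$. Then for each $z \in \del M \cap B_1$, the second fundamental form of $M$ satisfies
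\[
|A_M| \leq \frac{\sin\theta}{1-|z|} \quad \text{on } M \cap B_{(1-|z|)/2}(z).
\]
In particular, if $\del M$ meets $B_{1/4}$, then $|A_M| \leq 2\sin\theta$ on $M \cap B_{1/8}$.
\end{theorem}

\begin{remark}
The hypothesis of \cite[Theorem 1.2]{ChEdLi2} is that $\Omega$ is a smooth minimizer with $\Theta_V + (\cos\theta)_- \leq (1+\eps)(1-\cos\theta)/2$, where $(\cos\theta)_- = \max\{0,-\cos\theta\}$. It implies \eqref{eqn:hyp}, because
\[
\eps(1-\cos\theta)/2 - (\cos\theta)_- \leq \eps(1-|\cos\theta|)/2 \leq \eps\sin^2\theta .
\]
The conclusion there is $|A_M| \leq c(n)\sin\theta$ on $M \cap B_{1/8} \cap \{x_1 < \eps\}$.
\end{remark}

\begin{remark}
The statement in \cite{ChEdLi2} does not ask that $\del M$ come near the origin, but for $n \geq 2$ some such condition must be understood. Let $h$ solve the minimal surface equation on $\overline{B_1^n}$, with $0 < h < \min\{\eps,1/8\}$, $Dh \neq 0$ and $D^2h(0) \neq 0$; a translate of a distant piece of a catenoid will do. If $\tan\theta \leq \min|Dh|$ with $\theta<\pi/2$, the upward unit normal of the graph, extended vertically, is a divergence-free field $X$ with $X\cdot e_1 \leq \cos\theta$. By the divergence theorem the subgraph of $h$ then minimizes $\cA^\theta$ in $B_1$. The density hypothesis is vacuous, yet $|A_M|/\sin\theta \to \infty$ at $(h(0),0)$ as $\theta \to 0$.
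\end{remark}

In \cite{ChEdLi2} the curvature estimate is proved separately for small angles, using Theorem \ref{thm:conv} and the graphical theory of \cite{ChEdLi}, and for large angles, using the compactness theory of De Philippis--Maggi \cite{DeMa} and a classification of cones. We use none of these. Once $x_1$ is stretched by the factor $1/\sin\theta$, the boundary value problem for $M$ no longer degenerates, and a single compactness argument covers every angle.

The stretched coordinates are a version of the partial hodograph transform \cite{KiNi}, and are close to the slanted graphs over squashed balls of \cite[\S 2]{DeEdGaLi}. The idea of exploiting that a smooth cone is flat is White's \cite{White}, and is also used in \cite{ChEdLi2}. For Allard-type theorems at a fixed angle, which do not assume smoothness, see \cite{DeEdGaLi}. For $\eps$-regularity of classical, non-minimizing solutions of the Bernoulli problem, see \cite{ChFeFiSe}.

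\section{Proofs of the Theorems}

We write $|E|$ for the Lebesgue measure of $E \subset \R^n$. The two proofs are independent of each other.

\begin{proof}[Proof of Theorem \ref{thm:conv}]
For large $i$ the discs $D_i = B^n_{r_i}(x_i)$ lie in a fixed compact set $K \subset B_1^n$, and \eqref{eqn:graph} gives $v_i, |Dv_i| \leq c$. For $y \in D_i$, the point $(u_i(y),y)$ falls outside $B_{r_i}(x_i)$ exactly when $y$ lies in the shell
\[
S_i = \{y \in D_i : r_i^2 - |y-x_i|^2 \leq u_i(y)^2\} \subset \{u_i > 0\}.
\]
Hence
\[
\omega_n r_i^n\,\Theta_{V_i}(x_i,r_i) = \int_{D_i \cap \{u_i>0\}} \big(\sqrt{1+|Du_i|^2} - \cos\theta_i\big) - \int_{S_i}\sqrt{1+|Du_i|^2},
\]
and by Taylor expansion
\begin{equation}\label{eqn:expand}
\frac{2\omega_n r_i^n}{\theta_i^2}\,\Theta_{V_i}(x_i,r_i) = \int_{D_i}\big(|Dv_i|^2 + 1_{\{v_i>0\}}\big) - (1+o(1))\frac{2|S_i|}{\theta_i^2} + o(1).
\end{equation}

\textbf{The shell.} Substitute $y = x_i + \rho_i(t)\xi$, where $\rho_i(t) = (r_i^2 - \theta_i^2 t)^{1/2}$ and $\xi \in \del B_1^n$. Then $dy = \frac12\theta_i^2\rho_i^{n-2}\,dt\,d\xi$, and $S_i$ is described by $0 < t \leq v_i(y)^2$. Since $\rho_i(t) \to r$ and $v_i(x_i + \rho_i(t)\xi) \to v(x + r\xi)$, bounded convergence gives
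\begin{align*}
\frac{2|S_i|}{\theta_i^2} &= \int_{\del B_1^n}\int_0^{c^2} 1_{\{t \leq v_i(x_i + \rho_i(t)\xi)^2\}}\,\rho_i(t)^{n-2}\,dt\,d\xi \\
&\to r^{n-2}\int_{\del B_1^n} v(x+r\xi)^2\,d\xi = \frac1r\int_{\del B_r^n(x)} v^2\,d\sigma .
\end{align*}

\textbf{The wet region.} By \eqref{eqn:limit}, the right side of \eqref{eqn:expand} will tend to $r^nW_v(x,r)$ once we know that $1_{\{v_i>0\}} \to 1_{\{v>0\}}$ in $L^1(K)$. Put $\delta_i = \sup_K|v_i - v| \to 0$. In $K$ the two indicators agree outside $\{0 < v \leq \delta_i\} \cup \{0 < v_i \leq \delta_i\}$, and the measure of the first set tends to zero. For the second, fix $\phi \in C^1_c(B_1^n)$ with $\phi \geq 1_K$. For large $i$ we may compare $\Omega_i$ with the subgraph of $\theta_i(v_i - \delta_i\phi)_+$, a competitor familiar from the one-phase problem (see \cite[Chapter 5]{VeBook}). It dries the set $\{0 < v_i \leq \delta_i\phi\}$, so minimality gives
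\begin{align*}
(1-\cos\theta_i)\,|\{0 < v_i \leq \delta_i\phi\}| &\leq \int_{B_1^n}\Big(\sqrt{1+\theta_i^2|Dv_i - \delta_iD\phi|^2} - \sqrt{1+\theta_i^2|Dv_i|^2}\Big) \\
&= O(\delta_i\theta_i^2).
\end{align*}
Thus $|K \cap \{0 < v_i \leq \delta_i\}| = O(\delta_i)$, and the theorem follows.
\end{proof}

We turn to Theorem \ref{thm:est}. From here on, domains are smooth and stationary, and $B_r^+ = \{(y_1,\dots,y_n) : |y| < r,\ y_1 \geq 0\}$. Besides interior estimates and Harnack's inequality for harmonic functions, we use three standard facts.

\begin{enumerate}
\item[(a)] \emph{The monotonicity identity} (see \cite{KaTo} and \cite[Lemma 2.9]{DeEdGaLi}). For $z \in \del M$,
\[
\Theta_V(z,r) - \frac{1-\cos\theta}{2} = \frac{1}{\omega_n}\int_{M \cap B_r(z)}\frac{((x-z)\cdot\nu)^2}{|x-z|^{n+2}}\,d\haus^n .
\]
This is the divergence theorem for $(|x-z|^{-n} - r^{-n})(x-z)$ on $M$ and on the wet region; the terms along $\del M$ cancel by the angle condition.

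\item[(b)] \emph{Allard's interior theorem} \cite{Allard}. If properly embedded minimal hypersurfaces without boundary in an open set converge as measures to a smooth hypersurface with multiplicity one, then on compact subsets they converge smoothly, as single-valued graphs.

\item[(c)] \emph{The linear oblique derivative estimate} (the $W^{2,p}$ estimate of \cite[\S 15]{ADN} and Sobolev embedding). Let $h$ be a smooth solution of $a^{jk}D_{jk}h = f$ in $B^+_{1/4}$, with $D_1h + \sum_{k \geq 2}b_kD_kh = 0$ on $\{y_1 = 0\}$. If $(a^{jk}) \geq \Lambda^{-1}I$ and $|a|_{C^1}, |b|_{C^1}, |f|_{C^0}, |h|_{C^0} \leq \Lambda$, then $|h|_{C^{1,1/2}(B^+_{1/8})} \leq c(n,\Lambda)$.
\end{enumerate}

Call a ball $B_r(z)$, with $z \in \del M$, \emph{flat} if
\[
|\nu - \nu(z)| + r|A_M| \leq \tfrac12\sin\theta \quad \text{on } M \cap B_r(z).
\]
This condition is scale-invariant, and passes to smaller concentric balls. We first show that a flat ball carries a chart with bounds independent of $\theta$.

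\begin{lemma}\label{lem:chart}
Suppose $B_1(0)$ is flat and $\nu(0) = \cos\theta\,e_1 + \sin\theta\,e_{n+1}$. Then there is a smooth $w : B^+_{1/4} \to \R$, with $w(0) = 0$ and $Dw(0) = -\cos\theta\,e_1$, such that
\[
F(y) = (y_1\sin\theta, y_2, \dots, y_n, w(y))
\]
maps into $M \cap B_1$, satisfies $\frac12|y-y'| \leq |F(y) - F(y')| \leq 4|y-y'|$, and
\[
M \cap B_{1/16} \subset F(B^+_{1/8}), \qquad |w|_{C^{2,1/2}(B^+_{1/8})} \leq c(n).
\]
Moreover, writing $\nu_{n+1} = \nu\cdot e_{n+1}$, we have
\begin{equation}\label{eqn:chart}
F\cdot\nu = \nu_{n+1}(w - y\cdot Dw), \quad F^*A_M = \pm\nu_{n+1}D^2w, \quad \frac12 \leq \frac{\nu_{n+1}}{\sin\theta} \leq \frac32 .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:chart}]
Write $s = \sin\theta$. Let $p,q$ be interior points of $M \cap B_1$, and let $\xi = p-q$. We claim that $|\xi\cdot\nu(0)| \leq s|\xi|/2$. Otherwise flatness gives $\xi\cdot\nu$ a fixed strict sign on $M \cap B_1$. The segment $[p,q]$ then meets $M$ at least twice, always transversally and in the same sense. This is impossible, since entries into $\Omega$ and exits from $\Omega$ alternate. By continuity the claim holds for all $p,q \in M \cap B_1$, that is,
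\[
|s^{-1}\xi_1\cos\theta + \xi_{n+1}| \leq |\xi|/2 .
\]
Let $Px = (x_1/s, x_2, \dots, x_n)$. The last inequality gives $|\xi_{n+1}| \leq |P\xi| + |\xi|/2$ and $|s^{-1}\xi_1\cos\theta| \leq 3|\xi|/2$. Since $|\xi| \leq |P\xi| + |\xi_{n+1}|$ and $|P\xi|^2 \leq |s^{-1}\xi_1\cos\theta|^2 + |\xi|^2$, we obtain
\[
|\xi|/4 \leq |P\xi| \leq 2|\xi| .
\]
As $P$ sends $\del M$ into $\{y_1 = 0\}$, it maps $M \cap B_1$ diffeomorphically onto a relatively open subset of $\{y_1 \geq 0\}$. Because $|x| \leq 4|Px|$ on $M \cap B_1$, the part of this image in $B^+_{1/4}$ is also relatively closed, hence is all of $B^+_{1/4}$. Let $F$ be the inverse map. The bi-Lipschitz bounds and the inclusion follow. With $D' = (D_2,\dots,D_n)$ we have
\[
\nu = \nu_{n+1}\,(-s^{-1}D_1w,\,-D'w,\,1),
\]
which together with flatness gives \eqref{eqn:chart} and the value of $Dw(0)$.

By \eqref{eqn:chart} and flatness, $|w|_{C^2(B^+_{1/4})} \leq c(n)$. So the induced metric $g$ is bounded in $C^1$, and $I/4 \leq g \leq 16I$. The minimal surface equation and the angle condition read
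\[
g^{jk}D_{jk}w = 0 \ \text{ in } B^+_{1/4}, \qquad D_1w + \cos\theta\sqrt{1+|D'w|^2} = 0 \ \text{ on } \{y_1 = 0\}.
\]
Differentiating in $y_m$ for $m \geq 2$, we see that (c) applies to $h = D_mw$ with $\Lambda = c(n)$. This bounds every second derivative of $w$ except $D_{11}w$ in $C^{0,1/2}(B^+_{1/8})$, and the equation then bounds $D_{11}w$.
\end{proof}

Next we show that under \eqref{eqn:hyp}, flatness spreads to larger balls.

\begin{lemma}\label{lem:grow}
There is an $\eps(n) \in (0,1)$ with the following property. Let $\Omega$ be smooth and stationary for $\cA^\theta$ in $B_{16}$, with $0 \in \del M$, and assume \eqref{eqn:hyp} whenever $z \in \del M$ and $B_r(z) \subset\subset B_{16}$. If $B_1(z)$ is flat for every $z \in \del M \cap B_{12}$, then $B_8(0)$ is flat.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:grow}]
Suppose not, and take counterexamples $M_i$ with $\eps_i \to 0$, normals $\nu_i$, and angles $\theta_i \to \theta \in [0,\pi]$. Put $s_i = \sin\theta_i$, and rotate so that $\nu_i(0) = \cos\theta_i\,e_1 + s_ie_{n+1}$. We will reach a contradiction by showing that, along a subsequence,
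\begin{equation}\label{eqn:goal}
|\nu_i - \nu_i(0)| + |A_{M_i}| = o(s_i)
\end{equation}
uniformly on $M_i \cap B_8$. By \eqref{eqn:hyp} and (a) we have $\haus^n(M_i \cap B_{12}) \leq c(n)$ and, for all the balls in the hypothesis,
\begin{equation}\label{eqn:deficit}
\int_{M_i \cap B_r(z)}((x-z)\cdot\nu_i)^2\,d\haus^n \leq c(n)\eps_is_i^2 .
\end{equation}

\textbf{Step 1: near the contact line.} Take any $z_i \in \del M_i \cap B_{12}$, and let $w_i$ be given by Lemma \ref{lem:chart} in coordinates centered at $z_i$. By \eqref{eqn:chart} and \eqref{eqn:deficit}, any subsequential $C^2(B^+_{1/8})$ limit $w$ satisfies $w = y\cdot Dw$. It is therefore $1$-homogeneous and differentiable at $0$, hence linear. Thus
\begin{equation}\label{eqn:linear}
w_i + y_1\cos\theta_i \to 0 \quad \text{in } C^2(B^+_{1/8}).
\end{equation}
Since the $z_i$ were arbitrary, \eqref{eqn:chart} shows that, uniformly in $z \in \del M_i \cap B_{12}$,
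\begin{equation}\label{eqn:near}
|\nu_i - \nu_i(z)| + |A_{M_i}| = o(s_i) \quad \text{on } M_i \cap B_{1/16}(z).
\end{equation}

Now let $z \in \del M_i \cap B_{11}$, and write $\nu_i(z) = \cos\theta_i\,e_1 + s_i\eta_i(z)$, so that $\eta_i$ is a unit normal of $\del M_i$ in $\R^n$. Average the identity
\[
s_i\,z\cdot\eta_i(z) = x\cdot\nu_i(x) - (x-z)\cdot\nu_i(x) + z\cdot(\nu_i(z) - \nu_i(x))
\]
over $x \in M_i \cap B_{1/16}(z)$, a set of area at least $1/c(n)$ by Lemma \ref{lem:chart}. From \eqref{eqn:deficit} and \eqref{eqn:near} we get $z\cdot\eta_i(z) = o(1)$, uniformly in $z$. So for large $i$ the gradient of $|z|$ along $\del M_i$ has length at least $1/2$ in $B_{11} \setminus B_{1/32}$. Its downward flow joins each point of $\del M_i \cap B_{11}$ to $B_{1/16}$ by a path in $\del M_i \cap B_{11}$ of length at most $22$. Integrating \eqref{eqn:near} along this path gives $\nu_i(z) - \nu_i(0) = o(s_i)$. Hence \eqref{eqn:goal} holds within distance $1/16$ of $\del M_i \cap B_{11}$.

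It follows that $\eta_i = e_{n+1} + o(1)$, and so $z_{n+1} = o(1)$, on $\del M_i \cap B_{11}$. Let $L = \{x_1 = x_{n+1} = 0\}$. Then $\del M_i \cap B_{11}$ lies within $o(1)$ of $L$, and is locally a graph over $L$ with slope $o(1)$. Lifting segments from $0$, we see that also $L \cap B_{10}$ lies within $o(1)$ of $\del M_i$. It therefore remains to prove \eqref{eqn:goal} on compact subsets of $U = B_{11} \setminus L$.

\textbf{Step 2: away from the contact line.} Pass to a subsequence so that $\haus^n\llcorner M_i \to \mu$ in $B_{11}$. By \eqref{eqn:linear} with $z_i = 0$, in $B_{1/16}$ we have $\mu = \haus^n\llcorner H$, where $H$ is the half-plane
\[
H = \{(y_1\sin\theta, y_2, \dots, y_n, -y_1\cos\theta) : y_1 \geq 0\}, \qquad \del H = L.
\]
We extend this equality to $U$ by the usual argument for tangent cones. If $\phi \in C^1_c(U)$, then $\int_{M_i}\mathrm{div}_{M_i}(\phi\,x) = 0$ for large $i$. Here $\mathrm{div}_{M_i}(\phi\,x) = n\phi + x\cdot D\phi - (x\cdot\nu_i)(\nu_i\cdot D\phi)$, so \eqref{eqn:deficit} yields
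\[
\int (n\phi + x\cdot D\phi)\,d\mu = 0 .
\]
Applied to $\phi(\lambda\,\cdot)$, this says that $\lambda^n\int\phi(\lambda x)\,d\mu$ is constant for $\lambda \geq 1$. Taking $\lambda$ large, we find $\mu = \haus^n\llcorner H$ in $U$. By (b), $M_i \to H$ smoothly and with one sheet on compact subsets of $U$. Since $H \cap U$ is connected, $\nu_i\cdot\nu_i(0) \to 1$ there.

The function $x_1/s_i$ is positive and harmonic in the interior of $M_i$, and by Lemma \ref{lem:chart} it is at most $1/8$ on $M_i \cap B_{1/16}$. By Harnack's inequality it is bounded on compact subsets of $U$, independently of $i$. The same is then true of the harmonic functions
\[
\ell_i = s_i^{-1}\,x\cdot\nu_i(0) = s_i^{-1}x_1\cos\theta_i + x_{n+1}
\]
on $M_i$. A subsequence of the $\ell_i$ converges locally smoothly to a harmonic function on $H \cap U$. This limit vanishes in $B_{1/16}$ by \eqref{eqn:linear}, and hence vanishes identically. Since
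\[
s_i^2|\nabla\ell_i|^2 = 1 - (\nu_i\cdot\nu_i(0))^2, \qquad s_i|\nabla^2\ell_i| = |\nu_i\cdot\nu_i(0)|\,|A_{M_i}|,
\]
we obtain \eqref{eqn:goal} on compact subsets of $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est}]
Take $\eps$ from Lemma \ref{lem:grow}. Fix $R < 1$ and put $d(z) = R - |z|$. Call $\lambda \in (0,1/2]$ \emph{good} if $B_{\lambda d(z)}(z)$ is flat for every $z \in \del M \cap B_R$. Since $M$ is smooth and $M \cap \overline{B_R}$ is compact, all small $\lambda$ are good.

Let $\lambda \leq 1/2$, and suppose $\lambda/2$ is good. Given $z \in \del M \cap B_R$, set $\rho = \lambda d(z)/8$, so that $B_{16\rho}(z) \subset B_R$. Each $z' \in \del M \cap B_{12\rho}(z)$ has $d(z') \geq d(z)/4$, so $\rho \leq \lambda d(z')/2$ and $B_\rho(z')$ is flat. By Lemma \ref{lem:grow}, rescaled, $B_{8\rho}(z)$ is flat. Thus $\lambda$ is good. By induction $1/2$ is good, and we finish by letting $R \to 1$.
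\end{proof}

\end{document}
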